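\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\sr}{\mathcal{SR}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tc}{\tilde c}
\newcommand{\tchi}{\tilde\chi}
\newcommand{\tphi}{\tilde\varphi}

\title{\bf Orientation, quasi-openness and branching of slice regular functions on real alternative algebras}
\author{Claude}
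\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slice regular functions over the quaternions and the octonions are known to preserve the orientation, to be quasi-open, and to branch exactly where their Jacobian vanishes. We determine all finite-dimensional real alternative algebras over which each of these three theorems is true. The answer depends only on the composition factors of the algebra as a bimodule. For the Clifford algebra $\R_n$, each theorem holds if and only if $n\equiv1,2,3,4,5\pmod 8$. With no hypothesis on the algebra or on the function, we factor the Jacobian determinant, describe the compact components of the fibers, compute the Brouwer degree along each of them, and find the branch set. The degree is, up to sign, a product of binomial coefficients or zero, and it vanishes precisely where quasi-openness fails.
\end{abstract}

\section{Introduction}

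A non-constant holomorphic function $f$ on a domain of $\C$ has three basic mapping properties. Its Jacobian determinant $\det(J_f)$ is non-negative. It is an open map. Finally, its \emph{singular set} $N_f=\{\det(J_f)=0\}$ equals its \emph{branch set} $B_f$, the set of points where $f$ is not a local homeomorphism.

Gentili and Struppa \cite{GS} introduced slice regular functions as a quaternionic function theory containing the polynomials $\sum_kx^ka_k$. These functions need not be open, since they can be constant on $2$-spheres \cite{GSto}. The right substitute is the following. Let $K$ be a compact connected component of a fiber $f^{-1}(c)$. We say that $f$ is \emph{open along $K$} if it maps every neighborhood of $K$ onto a neighborhood of $c$. The map $f$ is \emph{quasi-open} if it is open along every such $K$. Ghiloni and Perotti \cite[Theorems 3.4, 6.5 and 6.11]{GP} proved that slice regular functions over $\HH$ satisfy $\det(J_f)\geq0$, are quasi-open, and have $N_f=B_f$. With Stoppato \cite{GPS} they obtained the same results over the octonions $\Oc$. For polynomials over $\HH$ and $\Oc$, the sign of the Jacobian is due to Sakkalis \cite{Sak}. To our knowledge, these theorems have not been extended beyond division algebras.

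Slice regularity, however, is defined over Clifford algebras \cite{CSS} and over all real alternative $^*$-algebras \cite{GP11}. Let $A$ be a finite-dimensional real alternative algebra with $1\neq0$, let $A_\C=A+\imath A$ be its complexification, and let $D\subset\C$ be open and invariant under conjugation. A holomorphic \emph{stem function} is a holomorphic map $F:D\to A_\C$ with $F(\bar z)=\overline{F(z)}$. It induces the function given by
\begin{equation}\label{eq:slice}
f(\alpha+J\beta)=u+Jv,\qquad\text{where }J^2=-1,\quad F(\alpha+\imath\beta)=u+\imath v.
\end{equation}
In general the points $\alpha+J\beta$ form a thin subset of $A$, and to speak of the Jacobian we need $f$ on an open set. A polynomial is defined on all of $A$, and the Cauchy integral extends every $f$ in the same way. Let $\sigma(x)\subset\C$ be the set of roots of the real minimal polynomial of $x\in A$, and set
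\begin{equation}\label{eq:def}
\Omega=\Omega_D:=\{x\in A:\sigma(x)\subset D\},\qquad f(x):=\frac1{2\pi\imath}\int_\Gamma(z-x)^{-1}F(z)\,dz,
\end{equation}
where $\Gamma$ surrounds $\sigma(x)$ in $D$. We call $f:\Omega\to A$ \emph{slice regular} and write $f\in\sr(\Omega)$. By the residue theorem, \eqref{eq:def} agrees with \eqref{eq:slice}, and it sends $\sum_k z^ka_k$ to $\sum_k x^ka_k$. Over $\HH$ and $\Oc$ we recover exactly the functions of \cite{GP,GPS}. This description of slice regularity was developed by Vasilescu \cite{V} for quaternions and Clifford algebras.

In this paper we find the exact range of validity of the three theorems. Call a simple quotient $A_i$ of $A$, or its index $i$, \emph{split} if $A_i$ is a real matrix algebra $M_n(\R)$, $n\geq1$, or the algebra of split octonions. In Section \ref{sec:pre} we attach to $A$ integers $\gamma_{ij}$ and $b_i$ which count its composition factors. If $A$ is associative, $(\gamma_{ij})$ is the Cartan matrix of $A_\C$ and $b_i=0$. Theorems \ref{thm:sign} and \ref{thm:class} say the following.
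\begin{itemize}
\item \emph{All slice regular functions on $A$ satisfy $\det(J_f)\geq0$ if and only if $\gamma_{ij}$ and $b_i$ are even for all split $i,j$.}
\item \emph{They are all quasi-open if and only if they all satisfy $N_f=B_f$, and this happens if and only if $\gamma_{ii}\geq2$ for all split $i$.}
\end{itemize}
In particular, the three theorems hold on every algebra without split quotients, such as $M_n(\HH)$, and for semisimple algebras this condition is also necessary.

We deduce these classifications from results valid for each single function on an arbitrary $A$. They are a product formula for the Jacobian (Theorem \ref{thm:jac}), a description of the compact components of the fibers (Theorem \ref{thm:fibers}), a degree formula with a necessary and sufficient condition for openness along such a component (Theorem \ref{thm:degree}), and a description of $B_f$ (Theorem \ref{thm:branch}). We do not study openness at individual points of components of positive dimension.

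The proof of $\det(J_f)\geq0$ in \cite{GP} rests on the fact that every quaternion lies in a complex slice, and this is no longer available. We work instead with the divisors of the norm of $F-c$, which plays the role of the normal function in \cite{GP}. For matrix algebras we borrow the correspondence between divisors and invariant subspaces from the theory of matrix polynomials \cite{GLR}. The connectedness of varieties of invariant subspaces is classical \cite{Sh}. The corank and parity conditions that we meet have counterparts in the stability theory of invariant subspaces and factorizations \cite{BGK,CD,Rod}, where the whole matrix function is perturbed and not only its constant term. We prove what we need of this material.

Section \ref{sec:pre} collects the algebraic background. Sections \ref{sec:formula} and \ref{sec:sign} treat the Jacobian, Section \ref{sec:fibers} the fibers, and Section \ref{sec:open} quasi-openness and the branch set.

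\section{Preliminaries}\label{sec:pre}

We abbreviate $\frac1{2\pi\imath}\int_\Gamma$ by $\oint$. Let $L_x$ be left multiplication by $x$. By Artin's theorem, $L_{p(x)}=p(L_x)$ for every scalar polynomial $p$. Hence $\sigma(x)$ is the spectrum of $L_x$, the set $\Omega$ is open, and left multiplication by $(z-x)^{-1}$ is $(z-L_x)^{-1}$. The function \eqref{eq:def} is real analytic, and it is $A$-valued by the symmetry of $F$.

\begin{lemma}\label{lem:G}
Let $f\in\sr(\Omega)$ and $x\in\Omega$. There is a unique holomorphic stem function $G$ with $F(z)-f(x)=(z-x)G(z)$. Moreover,
\begin{equation}\label{eq:diff}
f(y)-f(x)=\oint(z-y)^{-1}\big((y-x)G(z)\big)dz,\qquad df_x(h)=\oint(z-x)^{-1}\big(hG(z)\big)dz.
\end{equation}
\end{lemma}
\begin{proof}
Take $G(z)=\oint(w-L_x)^{-1}\frac{F(w)-F(z)}{w-z}\,dw$ and use $z-L_x=(z-w)+(w-L_x)$. Uniqueness is clear. Substituting $F=f(x)+(z-y)G+(y-x)G$ in the integral for $f(y)$ gives the first formula, and the second follows.
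\end{proof}

We recall the structure theory, see \cite[Chapter III]{S66}. The algebra $A$ has a largest nilpotent ideal $\rad$, and $A/\rad=A_1\oplus\dots\oplus A_r$ with $A_i$ simple. We write $\pi:A\to A/\rad$ for the projection and note that $\sigma(x)=\sigma(\pi(x))$. Each $A_i$ is of one of three types:
\begin{itemize}
\item \emph{split}: $M_n(\R)$ or the split octonions;
\item \emph{positive}: $M_n(\HH)$ or $\Oc$;
\item \emph{complex}: $M_n(\C)$ or the complex octonions $\Oc_\C$.
\end{itemize}
Write $A_\C/\rad_\C=E_1\oplus\dots\oplus E_{r'}$, each $E_i$ being a complex matrix algebra or $\Oc_\C$. If $A_i$ is split or positive, then $E_i=A_i\otimes\C$. If $A_i$ is complex, then $A_i\otimes\C$ has two simple summands, exchanged by conjugation. We call one of them $E_i$ and identify $A_i$ with it by projection; the other gets an index $>r$. Both indices are called complex.

A subscript $i$ denotes the image in $E_i$. The map $f$ induces $f_1\times\dots\times f_r$ on $\pi(\Omega)$, where $f_i(y)=\oint(z-y)^{-1}F_i(z)\,dz$.

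Let $\nu_i:E_i\to\C$ be the determinant or the octonionic norm form. It is multiplicative, and we denote its degree by $n_i$. For $y\in E_i$ put $\chi_y(z):=\nu_i(z-y)$. The form $\nu_i$ is real on a split $A_i$ and non-negative on a positive $A_i$. We call the polynomials $\chi_y$ with $y\in A_i$ \emph{admissible}. They are all the monic polynomials of degree $n_i$ in the complex case, the real ones in the split case, and the real ones that are non-negative on $\R$ in the positive case.

Suppose $n_i=2$, and let $\chi$ be a monic quadratic with roots in $D$. Then $F_i\equiv a(\chi)+zs(\chi)$ modulo $\chi$, where $a$ and $s$ are holomorphic in $\chi$, and
\begin{equation}\label{eq:quad}
s(\chi)=\oint\frac{F_i(z)}{\chi(z)}\,dz,\qquad f_i(y)=a(\chi_y)+y\,s(\chi_y).
\end{equation}

\begin{notation}
Given $f$ and $x$, let $G$ be as in Lemma \ref{lem:G}. We set
\[
\rho_{ij}:=\prod_{\chi_{x_i}(\lambda)=0}\nu_j\big(G_j(\lambda)\big),
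\]
the roots being counted with multiplicity. If $n_i=2$ we set $s_i:=s(\chi_{x_i})$. Observe that
\begin{equation}\label{eq:norm}
\nu_i\big(F_i-f_i(x_i)\big)=\chi_{x_i}\,\nu_i(G_i).
\end{equation}
For a root $\lambda$ of $\chi_{x_i}$, let $k_{i,\lambda}$ be its multiplicity and let $m_{i,\lambda}\leq\infty$ be the order of \eqref{eq:norm} at $\lambda$. We call $(i,\lambda)$ \emph{critical} if $m_{i,\lambda}>k_{i,\lambda}$. Thus $\rho_{ii}=0$ if and only if some $(i,\lambda)$ is critical.
\end{notation}

Finally, choose a maximal chain of ideals of $A_\C$ containing $\rad_\C$. Its successive quotients are irreducible unital alternative bimodules. They are annihilated by $\rad_\C$, because $\rad_\C$ is nilpotent and a product of ideals of an alternative algebra is an ideal. By the theorem of Schafer and Jacobson (\cite{S52,Jac}, see also \cite{ST}), an irreducible unital alternative bimodule over $\bigoplus_iE_i$ is one of the following:
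\begin{itemize}
\item the space $M_{ij}$ of $n_i\times n_j$ matrices, where $E_i,E_j$ are matrix algebras, with $a\cdot h=a_ih$ and $h\cdot a=ha_j$;
\item the regular bimodule $M_{ii}=E_i$, where $E_i=\Oc_\C$;
\item the Cayley bimodule $C_i$ of rows $h\in\C^2$, where $E_i=M_2(\C)$, with $a\cdot h=ha_i$ and $h\cdot a=ha_i^\#$. Here $^\#$ denotes the adjugate.
\end{itemize}
Let $\gamma_{ij}$ be the number of quotients isomorphic to $M_{ij}$, taken to be $0$ if $M_{ij}$ is not defined. Let $b_i$ be the number of quotients isomorphic to $C_i$ if $E_i=M_2(\C)$. Put $b_i:=2\gamma_{ii}$ if $E_i=\Oc_\C$, and $b_i:=0$ in the remaining cases. By the Jordan--H\"older theorem, these numbers do not depend on the chain and are preserved when conjugation permutes the indices. The quotients above $\rad_\C$ are the $M_{ii}$, each occurring once.

\section{A formula for the Jacobian}\label{sec:formula}

\begin{theorem}\label{thm:jac}
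For every $f\in\sr(\Omega)$ and $x\in\Omega$,
\begin{equation}\label{eq:jac}
\det(J_f(x))=\prod_{i,j=1}^{r'}\rho_{ij}^{\gamma_{ij}}\ \prod_{i\,:\,n_i=2}\nu_i(s_i)^{b_i}.
\end{equation}
The determinant $\delta(x)$ of $df_x|_\rad$ is the same product, with every $\gamma_{ii}$ lowered by $1$ and the $b_i$ of every octonionic $E_i$ lowered by $2$. In particular, $\delta(x)$ depends only on $\pi(x)$.
\end{theorem}
\begin{proof}
By \eqref{eq:diff}, the complexification of $df_x$ preserves every ideal. So it suffices to compute its determinant on each quotient of the chain.

On $M_{ij}$ it is $h\mapsto\oint(z-x_i)^{-1}hG_j\,dz$. Put $x_i$ in triangular form. The operator becomes block triangular with respect to the rows of $h$. Its diagonal blocks are the right multiplications by $G_j(\lambda)$, where $\lambda$ runs over the eigenvalues of $x_i$. The determinant is $\rho_{ij}$.

On $C_i$ we have $G_i^\#(z-x_i)^{-1}=\big((z-x_i)G_i\big)^\#/\chi_{x_i}$. Since $\oint\chi_{x_i}^{-1}dz=0$, the operator is $h\mapsto hs_i^\#$ by \eqref{eq:quad}. The determinant is $\nu_i(s_i)$.

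On $E_i=\Oc_\C$ the operator is the differential of $f_i$, regarded as a holomorphic map of $E_i$. We drop the index and show that the determinant is $\rho\,\nu(s)^2$. We may assume $f(x)=0$. Replacing $F$ by $F+t(z-x)$ changes $s$ into $s+t$, so by continuity we may also assume $s$ invertible. For $\chi$ near $\chi_x$ put $Y(\chi):=-a(\chi)s(\chi)^{-1}$, and let $\kappa(y):=\chi_y$. Then $Y(\chi_x)=x$ and
\[
F\equiv(z-Y(\chi))\,s(\chi)\pmod\chi,\qquad f(y)=\big(y-Y(\kappa(y))\big)\,s(\kappa(y)).
\]
Right multiplication by $s$ has determinant $\nu(s)^4$. Therefore
\[
\det(df_x)=\nu(s)^4\det(1-dY\,d\kappa)=\nu(s)^4\det(1-d\kappa\,dY),
\]
where the last operator acts on the polynomials of degree $\leq1$.

The remainder of $\nu(F)$ modulo $\chi$ is $\nu(s(\chi))\big(\kappa(Y(\chi))-\chi\big)$. Its differential at $\chi_x$ is $-\nu(s)(1-d\kappa\,dY)$. On the other hand, $\nu(F)=\chi_x\nu(G)\equiv-(\chi-\chi_x)\nu(G)$ modulo $\chi$. So the same differential is multiplication by $-\nu(G)$ on $\C[z]/(\chi_x)$, which has determinant $\rho$. Hence $\nu(s)^2\det(1-d\kappa\,dY)=\rho$, as required.
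\end{proof}

\begin{remark}
For $A=\HH$ or $\Oc$ and $x=\alpha+I\beta\notin\R$, the element $s$ is the spherical derivative $f'_s(x)$, and $\rho=|\nu(G(\alpha+\imath\beta))|^2$. Differentiating \eqref{eq:norm} gives $\nu(G(\alpha+\imath\beta))=\langle\frac{\partial f}{\partial x},s\rangle+\imath\langle\frac{\partial f}{\partial x},Is\rangle$. So for $\HH$, formula \eqref{eq:jac} is that of \cite[Theorem 4.1]{GP}.
\end{remark}

\section{Sign of the Jacobian}\label{sec:sign}

The following polynomials will supply all our counterexamples.

\begin{example}\label{ex:test}
Choose $x\in A$ such that $\prod_{l=1}^{r'}\chi_{x_l}$ has only simple roots, those of $\chi_{x_l}$ being real for every split $l$. Fix split indices $i,j$ and a root $\lambda$ of $\chi_{x_i}$. Let $e\in A_i$ be the residue of $(z-x_i)^{-1}$ at $\lambda$; it is an idempotent of rank one. By Hermite interpolation there is $G\in A[z]$ with the following properties: $G_l\equiv1$ for $l\neq j$; $G_j=1$ on $\sigma(x)\setminus\{\lambda\}$; and $G_j$ has at $\lambda$ any prescribed $3$-jet with coefficients in $A_j$.

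Put $F:=(z-x)G$. Then $f(x)=0$ and $\rho_{ij}=\nu_j(G_j(\lambda))$, while all other numbers $\rho_{ll'}$ equal $1$. Also $s_l=1$ whenever it is defined, except that for $l=i=j$ formula \eqref{eq:quad} gives $s_i=e+(1-e)G_i(\lambda)$.
\end{example}

\begin{theorem}\label{thm:sign}
Every slice regular function on $A$ satisfies $\det(J_f)\geq0$ if and only if $\gamma_{ij}$ and $b_i$ are even for all split $i,j$. When the condition fails, there is a polynomial counterexample.
\end{theorem}
\begin{proof}
The factors of \eqref{eq:jac} that involve a complex index occur in conjugate pairs with equal exponents. All the other factors are real. In such a factor $\rho_{ij}$, the non-real roots contribute in conjugate pairs. If $i$ is positive, the real roots have even multiplicity. If $j$ is positive, $\nu_j(G_j(\lambda))\geq0$ for real $\lambda$. So $\rho_{ij}\geq0$ unless both $i$ and $j$ are split. Likewise $\nu_i(s_i)\geq0$ for positive $i$, since $s_i\in A_i$. This proves sufficiency.

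For necessity we use Example \ref{ex:test}. If $\gamma_{ij}$ is odd, choose $G_j(\lambda)$ of norm $-1$, taking $G_i(\lambda)=1-2e$ when $i=j$. Then $\rho_{ij}=-1$ and every $s_l$ equals $1$. If $b_i$ is odd, then $A_i=M_2(\R)$; take $j=i$ and $G_i(\lambda)=-1$. Then $\rho_{ii}=1$ and $\nu_i(s_i)=\nu_i(2e-1)=-1$. In both cases $\det(J_f(x))=-1$.
\end{proof}

\begin{remark}
If $A$ is associative or semisimple, all $b_i$ are even. The proof then gives $\det(J_f(x))\geq0$ whenever $\sigma(x)\cap\R=\emptyset$, in particular at all the non-real points in \eqref{eq:slice}.
\end{remark}

\section{The fibers of a slice regular function}\label{sec:fibers}

The fibers of $f$ are real analytic sets, hence locally connected. So each component of a fiber is open in that fiber. We begin by removing the radical.

\begin{lemma}\label{lem:rad}
Let $\Omega':=\{x\in\Omega:\delta(x)\neq0\}$ and let $\theta:A\to\rad$ be a linear projection.
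\begin{enumerate}
\item The map $\Phi=(\pi,\theta\circ f):\Omega'\to\pi(\Omega')\times\rad$ is a diffeomorphism, and
\[(\pi,\theta)\circ f\circ\Phi^{-1}=f_1\times\dots\times f_r\times\mathrm{id}_\rad.\]
\item Every compact component $K$ of a fiber lies in $\Omega'$. Hence $\Phi(K)=K_1\times\dots\times K_r\times\{\text{point}\}$, where $K_i$ is a compact component of a fiber of $f_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\dim\rad$, the case $\rad=0$ being trivial. Let $I\subset\rad$ be a minimal non-zero ideal. Then $I^2=0$, so \eqref{eq:diff} gives $f(x+h)=f(x)+df_x(h)$ for $h\in I$, and $df_x|_I$ depends only on $x+I$.

If $x\in\Omega'$, then $f:x+\rad\to f(x)+\rad$ is bijective modulo $I$ by induction, and it maps each coset of $I$ bijectively onto a coset. So $\Phi$ is bijective. Its differential is invertible, which proves 1.

If $x\in K$, then $df_x|_I$ is invertible, since otherwise $K$ would contain a line. Over the open subset of $A/I$ where this operator is invertible, the projection maps the fiber of $f$ homeomorphically onto the fiber of the induced function. The image of $K$ is therefore compact, connected and open in the latter fiber. So it is a compact component, and induction gives 2.
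\end{proof}

\begin{notation}
When $A$ is simple we drop the index $i$, and regard $F$ as a map into $E$. Let $\PP(c)$ be the set of admissible polynomials that have their roots in $D$ and divide $\nu(F-c)$. By \eqref{eq:norm}, $f^{-1}(c)$ is the disjoint union of the sets
\[
Z(c,\chi):=\{y\in\Omega:f(y)=c,\ \chi_y=\chi\},\qquad\chi\in\PP(c).
\]
We denote by $Y_d$ the space of $d$-dimensional $t$-invariant subspaces of $(\C[t]/(t^d))^2$. Thus $Y_0$ is a point and $Y_1$ is the $2$-sphere.
\end{notation}

\begin{proposition}\label{prop:key}
Let $A$ be simple, let $f(x)=c$ and let $\chi=\chi_x$. Suppose that the component $K$ of $x$ in $f^{-1}(c)$ is compact. Then:
\begin{enumerate}
\item $K=Z(c,\chi)$, and every $m_\lambda$ is finite.
\item Let $U$ be a neighborhood of $K$. If $(\tc,\tchi)$ is close enough to $(c,\chi)$ and $\tchi\in\PP(\tc)$, then $Z(\tc,\tchi)$ is a non-empty connected subset of $U$. It is a single point unless $A$ is positive.
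\item If $A$ is not positive, then $d\nu_p\neq0$ at $p=F(\lambda)-c$ for every critical $\lambda$. If moreover $A$ is octonionic, then $\nu(s)\neq0$.
\item $K$ is homeomorphic to $S^6$ or to a finite product of spaces $Y_d$.
\end{enumerate}
Conversely, suppose that $A$ is not positive, that every $m_\lambda$ is finite and that the conditions in 3 hold. Then $x$ is isolated in its fiber.
\end{proposition}
\begin{proof}
Steps 1--4 prove the inclusion $Z(c,\chi)\subset K$, points 2 and 3, and point 4 with $Z(c,\chi)$ in place of $K$. Step 5 proves the rest.

\emph{Step 1: octonion algebras.} Let $\tchi\in\PP(\tc)$ and write $F-\tc\equiv\tilde a+z\tilde s$ modulo $\tchi$. If $\tilde s$ is invertible, put $y=-\tilde a\tilde s^{-1}$. Then $\tchi$ divides $\nu(\tilde a+z\tilde s)=\chi_y\nu(\tilde s)$. So $\chi_y=\tchi$, and $Z(\tc,\tchi)=\{y\}$ by \eqref{eq:quad}.

Let $A=\Oc$. If $\tilde s=0$, then $\tchi$ divides the constant $\nu(\tilde a)$, so $\tilde a=0$. In this case $Z(\tc,\tchi)=\{y:\chi_y=\tchi\}$ is a $6$-sphere or a point. Thus $Z(\tc,\tchi)$ is always non-empty and connected, and its elements satisfy $|y|^2=\tchi(0)$. As $(\tc,\tchi)\to(c,\chi)$ they stay bounded and accumulate only on $Z(c,\chi)\subset K$. This gives 2.

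Let $A$ be split or complex, and suppose $\nu(s)=0$. There is a $4$-dimensional totally isotropic subspace $H$, over the center of $A$, with $Hs=0$. This is clear if $s=0$. If $s\neq0$, both the image and the kernel of $h\mapsto hs$ are totally isotropic, so both have dimension $4$. Choose $h\in H\setminus\{0\}$ orthogonal to $1$ and $x$. Then $\chi_{x+th}=\chi$ and $f(x+th)=c$ for all real $t$, against the compactness of $K$. So $s$ is invertible. The nearby $\tilde s$ are invertible too, which gives 2. Finally, $p=(\lambda-x)s$ vanishes only if $x=\lambda$. In that case $G(\lambda)=F'(\lambda)=s$, and $\lambda$ is not critical. Since $\nu$ is non-degenerate, 3 follows.

\emph{Step 2: invariant subspaces.} From now to the end of Step 4, $E=M_n(\C)$. Either $A=E$, or $A$ is the commutant of an antilinear map $\tau$ of $\C^n$, with $\tau^2=1$ in the split case and $\tau^2=-1$ in the positive case. Conditions involving $\tau$ are to be ignored when $A=E$.

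Consider any $c$ and $\chi\in\PP(c)$. Identify the holomorphic maps $D\to\C^n$ modulo $\chi$ with the fixed space $V$ of $\C^n$-valued polynomials of degree $<n$. Multiplication by $z$ and by $F-c$ gives commuting operators $T$ and $P$ on $V$. They depend continuously on $(c,\chi)$, and they commute with $\tau$ acting on coefficients. Let $Q=Q(c,\chi)$ be the set of subspaces $W\subset V$ of codimension $n$ such that
\[
TW\subset W,\qquad\tau W=W,\qquad PV\subset W,\qquad\det(z-T|_{V/W})=\chi.
\]
These conditions are closed in $(c,\chi,W)$. Let $Q^\circ\subset Q$ be the open subset where $W$ contains no non-zero constant.

For $W\in Q^\circ$ define a matrix $y$ by $Tv\equiv yv$ modulo $W$, for all $v\in\C^n$. Then $y\in A$, $\chi_y=\chi$, and $y$ is continuous in $(\chi,W)$. Moreover $W$ is the kernel of the map $v\mapsto\oint(z-y)^{-1}v(z)\,dz$, which is well defined modulo $\chi$ by the Cayley--Hamilton theorem. This map intertwines $T$ with $y$, and it sends $Pv$ to $(f(y)-c)v$ when $v$ is constant. So its kernel contains $PV$ exactly when $f(y)=c$. It follows that $W\mapsto y$ is a homeomorphism from $Q^\circ$ onto $Z(c,\chi)$.

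\emph{Step 3: $Q$ is non-empty and connected.} Let $\lambda$ be a root of $\chi$ of multiplicity $k$, and let $X_\lambda$ be the corresponding generalized eigenspace of $T$ on $V/PV$. Let $\mu_1,\dots,\mu_n\leq\infty$ be the exponents of the local Smith form of $F-c$ at $\lambda$. The Jordan blocks of $X_\lambda$ have sizes $\min(\mu_l,k)$, and $\sum_l\mu_l\geq k$. Hence
\begin{equation}\label{eq:dim}
\dim_\C X_\lambda=\sum_l\min(\mu_l,k)\geq k.
\end{equation}
The space $Q$ is the product of the spaces $Q_\lambda$ of invariant subspaces of codimension $k$ in $X_\lambda$. In the presence of $\tau$ we take only the roots with $\operatorname{Im}\lambda\geq0$, and we require $\tau$-invariance for real $\lambda$. In the latter case we replace $X_\lambda$ by its $\tau$-fixed part if $\tau^2=1$, and we view it as a quaternionic space if $\tau^2=-1$.

Thus $Q_\lambda$ is always the space of invariant subspaces of codimension $k^*$ for the nilpotent operator $T-\lambda$ over some $\K\in\{\R,\C,\HH\}$. Here $k^*=k$, except that $k^*=k/2$ if $\K=\HH$; in that case $k$ is even by admissibility. The compact space of complete invariant flags of a nilpotent operator is non-empty and connected. Indeed, it maps onto the projective space of the kernel, and the fibers are connected by induction on the dimension. Since $Q_\lambda$ is a continuous image of this space, $Q$ is non-empty and connected.

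Now return to $\chi=\chi_x$. The set $K\cap Z(c,\chi)$ corresponds to a non-empty compact open subset of $Q$. Hence $Q=Q^\circ$ and $Z(c,\chi)\subset K$. As $(\tc,\tchi)\to(c,\chi)$, the sets $Q(\tc,\tchi)$ accumulate in the compact Grassmannian only on $Q(c,\chi)$. So eventually $Q(\tc,\tchi)=Q^\circ(\tc,\tchi)$ and $Z(\tc,\tchi)\subset U$. This is the first assertion of 2.

\emph{Step 4: consequences of $Q=Q^\circ$.} This step applies to $(\tc,\tchi)$ as well as to $(c,\chi)$. If $\dim_\K X_\lambda=k^*$, or if $X_\lambda$ is a single Jordan block over $\K$, then $Q_\lambda$ is a point. Suppose that neither holds.

Assume that $X_\lambda$ is a direct sum of $l$ non-zero invariant subspaces, and let $l\leq g\leq\dim_\K X_\lambda$. Taking two consecutive members of an invariant flag in each summand, we get invariant subspaces $X^0\subset X^1$ with
\[
\operatorname{codim}_\K X^0=g,\qquad\dim_\K X^1/X^0=l,\qquad(T-\lambda)X^1\subset X^0.
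\]
Complete them by their $\tau$-images at $\bar\lambda$, if $\lambda\notin\R$, and by fixed elements of the other factors of $Q$. This gives subspaces $W_0\subset W_1\subset V$. Every subspace of dimension $g-k^*$ of $X^1/X^0$ then gives an element of $Q$ lying between $W_0$ and $W_1$.

Take $l=2$ and $g=k^*+1$. Since $\operatorname{codim}W_1<n$, the space $W_1$ contains a constant $v\neq0$, which we take $\tau$-fixed in the split case. Unless $A$ is positive and $\lambda\notin\R$, the class of $v$ modulo $W_0$ has the form $a$ or $a+\tau a$ with $a\in X^1/X^0$. A line containing $a$ then gives $W\in Q$ with $v\in W$, contradicting $Q=Q^\circ$.

So if $A$ is not positive, $Q$ is a point. Moreover $\dim X_\lambda=k$ for all $\lambda$, because a single block has size at most $k$. If $\lambda$ is critical, then $\sum_l\mu_l>k$, and equality in \eqref{eq:dim} forces exactly one $\mu_l$ to be non-zero. Hence $p$ has corank one, that is, $d\nu_p\neq0$. This completes 2 and 3.

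Now let $A$ be positive and $\lambda\notin\R$. We show that $X_\lambda$ has only two blocks. Otherwise we can take $l=3$.
\begin{itemize}
\item If $k=1$, take $g=3$. Again $W_1$ contains a constant $v\neq0$, whose class is $a+\tau a'$ with $a,a'\in X^1/X^0$. A plane containing $a$ and $a'$ gives an element of $Q\setminus Q^\circ$.
\item If $k\geq2$, take $g=k+1$. Then $W_0\oplus\C^n$ has codimension $2$ in $V$, so some non-zero $a\in X^1/X^0$ is the class of a constant. The line $\C a$ gives an element of $Q\setminus Q^\circ$.
\end{itemize}
The two blocks have size at most $k$, so $d:=\dim X_\lambda-k$ is at most the size of each. Every invariant subspace of dimension $d$ lies in $\ker(T-\lambda)^d\cong(\C[t]/(t^d))^2$. Thus $Q_\lambda\cong Y_d$.

\emph{Step 5: conclusion.} Let $A$ be any simple algebra. The set $\Sigma=\{\chi_y:y\in K\}$ is compact and connected. It is open in $\PP(c)$, by point 2 applied at every $y\in K$ with $U\cap f^{-1}(c)=K$.

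Suppose $m_\lambda=\infty$. Then $\nu(F-c)$ vanishes on the component of $\lambda$ in $D$. Move one copy of the root $\lambda$ of $\chi$ along a horizontal ray until it tends to $\partial D$ or to $\infty$. When admissibility requires it, move the conjugate root, or a second copy of the real root, with it. This gives a path in $\PP(c)$ starting at $\chi$, hence a path in $\Sigma$, which contradicts compactness. So all $m_\lambda$ are finite. Then $\chi$ is isolated in $\PP(c)$ and $\Sigma=\{\chi\}$, which proves 1.

Under the hypotheses of the converse, $\chi$ is again isolated in $\PP(c)$, so $Z(c,\chi)$ is open in the fiber. It equals $\{x\}$, by Step 1 in the octonionic case, and because \eqref{eq:dim} is an equality for all $\lambda$ in the matrix case.
\end{proof}

Lemma \ref{lem:rad} and Proposition \ref{prop:key} give the following extension of the quaternionic alternative between points and $2$-spheres.

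\begin{theorem}\label{thm:fibers}
For every $A$ and every $f\in\sr(\Omega)$, a compact component $K$ of a fiber is homeomorphic to a finite product of $6$-spheres and spaces $Y_d$. It is a point if $A$ has no positive simple quotient. The polynomials $\chi_{x_i}$ and the numbers $m_{i,\lambda}$ are the same for all $x\in K$, and the latter are finite.\qed
\end{theorem}

\begin{example}\label{ex:Yd}
Every $Y_d$ occurs. Let $A=M_d(\HH)$, let $e_1,\dots,e_d$ be the standard basis of $\HH^d$, and let $F$ have columns $ze_1-e_2,\dots,ze_{d-1}-e_d,(z^2+1)^de_1$. The zeros of $f$ are the companion matrices $y$ with $\chi_y=(z^2+1)^d$. They correspond to the polynomials $(z-I_1)\cdots(z-I_d)\in\HH[z]$ with $I_l^2=-1$, so they form a compact connected set. Here $X_\imath\cong(\C[t]/(t^d))^2$ and $k=d$. Hence $f^{-1}(0)\cong Y_d$.
\end{example}

\section{Singular set and quasi-openness}\label{sec:open}

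Let $K$ be a compact component of $f^{-1}(c)$. We write $\deg(f,K)$ for the Brouwer degree $\deg(f,U,c)$, where $U$ is a relatively compact open neighborhood of $K$ in $\Omega$ with $\overline U\cap f^{-1}(c)=K$.

Fix $x\in K$. Let $\Lambda$ be the set of pairs $(i,\lambda)$ with $i\leq r$ and $\chi_{x_i}(\lambda)=0$, where we require $\operatorname{Im}\lambda\geq0$ unless $i$ is complex. Call a pair \emph{real} if $i$ is not complex and $\lambda\in\R$. With $m=m_{i,\lambda}$ and $k=k_{i,\lambda}$, define
\[
d_{i,\lambda}:=\begin{cases}
\binom mk&\text{if $(i,\lambda)$ is not real,}\\[2pt]
0&\text{if $(i,\lambda)$ is real, $m$ is even and $k$ is odd,}\\[2pt]
\binom{\lfloor m/2\rfloor}{\lfloor k/2\rfloor}&\text{for all other real pairs.}
\end{cases}
\]

\begin{theorem}\label{thm:degree}
For every $A$, every $f\in\sr(\Omega)$ and every compact component $K$ of a fiber,
\[
|\deg(f,K)|=\prod_{(i,\lambda)\in\Lambda}d_{i,\lambda}.
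\]
Moreover, the following are equivalent:
\begin{enumerate}
\item $f$ is open along $K$.
\item $\deg(f,K)\neq0$.
\item There is no real pair $(i,\lambda)$ with $i$ split, $m_{i,\lambda}$ even and $k_{i,\lambda}$ odd.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:rad} and the multiplicativity of the degree, we may assume $A$ simple. Put $\varphi=\nu(F-c)$ and $\tphi=\nu(F-\tc)$. Around the roots of $\chi_x$ choose disjoint small discs $\Delta_\lambda$ of equal radius, whose closures lie in $D$ and contain no other zero of $\varphi$. Shrink $U$ so that $\chi_y$ has $k_\lambda$ roots in $\Delta_\lambda$ for all $y\in U$.

For $\tc$ near $c$, the function $\tphi$ has $m_\lambda$ zeros in $\Delta_\lambda$, and they tend to $\lambda$ as $\tc\to c$. Call $\tchi\in\PP(\tc)$ a \emph{selection} if it has $k_\lambda$ roots in each $\Delta_\lambda$. By Proposition \ref{prop:key}, for $\tc$ close to $c$,
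\begin{equation}\label{eq:sel}
f^{-1}(\tc)\cap U=\bigsqcup_{\text{selections }\tchi}Z(\tc,\tchi),
\end{equation}
and each set on the right is non-empty and connected. If $\tc$ is a regular value, each is a single point. In a non-critical disc a selection takes all the zeros, and $d_\lambda=1$.

\emph{Complex and positive algebras.} Take a regular value $\tc$ near $c$. By Theorem \ref{thm:sign}, the degree is the number of selections. At a non-real pair, a selection takes $k$ of the $m$ zeros. At a real pair we have $\tphi\geq0$ on the real axis, so the zeros form $m/2$ couples $\{\mu,\bar\mu\}$, a real double zero counting as a couple. A selection takes $k/2$ of these couples.

In a critical disc the $m$ zeros, or the $m/2$ couples, are distinct. Otherwise some selection $\tchi$ would share a zero with $\tphi/\tchi$, and the corresponding point of \eqref{eq:sel} would have $\rho=0$. So there are $\prod d_\lambda$ selections.

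\emph{Split algebras.} Let $\lambda$ be critical and $p=F(\lambda)-c$. By Proposition \ref{prop:key} there is $v\in A$ with $d\nu_p(v)\neq0$. Then
\begin{equation}\label{eq:unfold}
\nu(F(z)-c+tv)=(z-\lambda)^mu(z)+t\,w(z,t),\qquad u(\lambda)\neq0,\quad w(\lambda,0)\neq0,
\end{equation}
with $u$ and $w$ holomorphic. For small $t\neq0$, the zeros in $\Delta_\lambda$ satisfy $|z-\lambda|\asymp|t|^{1/m}$. The $z$-derivative at them has size $\asymp|t|^{1-1/m}$, so they are simple. Thus the discriminant of the zeros of $\tphi$ in $\Delta_\lambda$ is a non-zero analytic function of $\tc$. By Sard's theorem, there are regular values $\tc$ arbitrarily near $c$ for which all zeros in critical discs are simple.

By \eqref{eq:jac}, the sign of the Jacobian at the point $Z(\tc,\tchi)$ is that of $\rho=\prod_{\tchi(a)=0}(\tphi/\tchi)(a)$. In $\Delta_\lambda$ write $\tphi/\tchi=\tilde u_\lambda\prod_b(z-b)$, where $b$ runs over the unselected zeros in that disc. As $\tc\to c$, the factor $\tilde u_\lambda$ tends to a nowhere vanishing function that does not depend on the selection. The differences $a-b$ involving a non-real zero occur in conjugate pairs. So, up to a sign common to all selections, the sign of $\rho$ is the product over the real critical $\lambda$ of
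\[
(-1)^{\#\{(a,b)\,:\ a,b\in\Delta_\lambda\cap\R,\ a\text{ selected},\ b\text{ unselected},\ a<b\}}.
\]
The signed count is therefore a product over $\Lambda$, and a non-real $\lambda$ contributes $\binom mk$.

For a real critical $\lambda$, group the zeros into $\lfloor m/2\rfloor$ couples. Couple each non-real zero with its conjugate, and couple the real zeros consecutively from the left. One zero is left over if $m$ is odd. If a selection takes just one member of some real couple, exchange the two members of the first such couple. This is a sign-reversing involution. The remaining selections consist of whole couples and possibly the leftover zero, and they have sign $+1$. Their number is $d_\lambda$. This proves the formula.

\emph{The equivalences.} For a positive algebra, $k$ is even at every real pair. So 2 and 3 are equivalent by the formula. Clearly 2 implies 1. Suppose that 3 fails at $\lambda$. Then $\lambda$ is critical. For small real $t$ of the sign of $u(\lambda)w(\lambda,0)$, the function \eqref{eq:unfold} has no real zero in $\Delta_\lambda$. Since $k$ is odd, there is no selection for $\tc=c-tv$. So $c-tv\notin f(U)$, and 1 fails.
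\end{proof}

\begin{remark}
Over $\HH$ and $\Oc$ the degree is the total multiplicity of the zero of $f-c$, whether $K$ is a point or a sphere; compare \cite[Proposition 6.10]{GP}. In Example \ref{ex:Yd} the degree is $\binom{2d}{d}$.
\end{remark}

We turn to the branch set. Call a critical pair $(i,\lambda)$ an \emph{inflection} if $i$ is split, $\lambda$ is real, $k_{i,\lambda}=1$, the number $m=m_{i,\lambda}$ is finite and odd, and
\[
F_i(z)-F_i(\lambda)=O\big((z-\lambda)^m\big).
\]
The model is $x^3$ at the origin of $\R$. We need an elementary lemma.

\begin{lemma}\label{lem:signs}
Let $A$ be simple and split, and let $p,v\in A$ satisfy $\nu(p)=0$, $d\nu_p\neq0$, $v\neq0$ and $d\nu_p(v)=0$. Then $q\mapsto d\nu_q(v)$ takes both signs on every neighborhood of $p$ in $\{q\in A:\nu(q)=0\}$.
\end{lemma}
\begin{proof}
For matrices take $q=g^{-1}ph^{-1}$ with $g,h$ near $1$. Then $d\nu_q(v)=\nu(gh)^{-1}d\nu_p(gvh)$. The function $(g,h)\mapsto d\nu_p(gvh)$ is bilinear, hence harmonic. It vanishes at $(1,1)$, but not identically, since the products $gvh$ span $A$. So it takes both signs near $(1,1)$.

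For split octonions, $d\nu_q(v)=2\langle q,v\rangle$ for a form of signature $(4,4)$. Choose an isotropic $p^*$ with $\langle p,p^*\rangle=1$. Let $H=\{p,p^*\}^\perp$, which has signature $(3,3)$, and write $v=\alpha p+v_0$ with $v_0\in H$. For $w\in H$, the element $q=p+w-\frac12\nu(w)p^*$ is isotropic, and $\langle q,v\rangle=\langle w,v_0\rangle-\frac\alpha2\nu(w)$. This takes both signs near $w=0$.
\end{proof}

\begin{theorem}\label{thm:branch}
For every $A$, a function $f\in\sr(\Omega)$ is a local homeomorphism at $x$ if and only if $\delta(x)\neq0$, $\nu_i(s_i)\neq0$ for every octonionic $A_i$, and every critical pair is an inflection.
\end{theorem}
\begin{proof}
If $f$ is a local homeomorphism at $x$, then $\{x\}$ is a compact component of its fiber, so $\delta(x)\neq0$ by Lemma \ref{lem:rad}. By the same lemma we may now assume $A$ simple. We put $c=f(x)$ and keep the notation of the proof of Theorem \ref{thm:degree}.

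\emph{Sufficiency.} If no root is critical, then $\det(J_f(x))\neq0$. Otherwise $A$ is split. At an inflection write $F-c=p+(z-\lambda)^mv+\cdots$. Since $\varphi$ has order exactly $m$, we have $d\nu_p(v)\neq0$. By the converse part of Proposition \ref{prop:key}, $x$ is isolated in its fiber, so \eqref{eq:sel} applies with $K=\{x\}$. Moreover,
\[
\tphi'(z)=d\nu_{F(z)-\tc}(F'(z))=(z-\lambda)^{m-1}w(z,\tc),\qquad w(\lambda,c)=m\,d\nu_p(v)\neq0.
\]
As $m$ is odd, $\tphi$ is strictly monotone on a fixed real interval around $\lambda$. So for every $\tc$ near $c$ there is only one selection, and the corresponding set $Z(\tc,\tchi)$ is a point. Hence $f$ is injective near $x$, and it is a local homeomorphism by invariance of domain.

\emph{Necessity.} Let $f$ be injective on $U$. Then the degree at $x$ is $\pm1$, so all $d_\lambda$ equal $1$. At a critical $\lambda$ we have $0<k<m$. There $d_\lambda=1$ forces $A$ to be split, $\lambda$ real, $m$ odd and $k\in\{1,m-1\}$.

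For $A=\Oc$ no root is critical. So $s\neq0$, because $s=0$ would make $\chi_x^2$ divide $\varphi$. For the other octonion algebras, $\nu(s)\neq0$ by Proposition \ref{prop:key}.

Let $\lambda$ be critical and $p=F(\lambda)-c$, so that $d\nu_p\neq0$. For $\tc$ near $c$, every critical disc contains a real zero of $\tphi$. Each such zero gives a valid choice in that disc: take it if $k=1$, and omit it if $k=m-1$. By \eqref{eq:sel} and injectivity, $\tphi$ cannot have two distinct real zeros in $\Delta_\lambda$.

Write $F-c=p+(z-\lambda)^jv+\cdots$ with $v\neq0$, and suppose $j<m$. Then $d\nu_p(v)=0$. Let $\varepsilon$ be the sign of $\varphi$ at the right endpoint of $\Delta_\lambda\cap\R$. By Lemma \ref{lem:signs} there is $q$ arbitrarily near $p$ with $\nu(q)=0$ and $\varepsilon\,d\nu_q(v)<0$. For $\tc=c+p-q$ we get $\tphi=d\nu_q(v)(z-\lambda)^j+\cdots$. This function vanishes at $\lambda$, has sign $-\varepsilon$ just to the right of $\lambda$, and has sign $\varepsilon$ at the endpoint. So it has a second real zero, a contradiction. Hence $F-c=p+O((z-\lambda)^m)$.

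Finally, $(z-x)^{-1}(F-c)$ is holomorphic, and $(z-x)^{-1}$ has a pole of order at most $k<m$ at $\lambda$. So $(z-x)^{-1}p$ is holomorphic at $\lambda$. Its residue is $ep=0$, where $e$ is the spectral idempotent, of rank $k$. For matrices, $p$ has corank one, so $k=1$. For split octonions, $k=2$ would give $e=1$ and $p=0$, so again $k=1$.
\end{proof}

We can now determine the algebras over which the Quasi-open Mapping Theorem and the equality $N_f=B_f$ hold.

\begin{theorem}\label{thm:class}
The following are equivalent:
\begin{enumerate}
\item Every slice regular function on $A$ is quasi-open.
\item Every slice regular function on $A$ satisfies $N_f=B_f$.
\item $\gamma_{ii}\geq2$ for every split $i$.
\end{enumerate}
If 3 fails, then 1 and 2 already fail for polynomials. If $D\cap\R=\emptyset$, then every $f\in\sr(\Omega_D)$ is quasi-open and satisfies $N_f=B_f$, whatever $A$ is.
\end{theorem}
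\begin{proof}
Assume 3. By Theorem \ref{thm:jac}, $\rho_{ii}$ is a factor of $\delta$ for every split $i$. So at a point of $\Omega'$ there is no real critical pair with $i$ split. The same is trivially true if $D\cap\R=\emptyset$. In both cases Lemma \ref{lem:rad} and Theorem \ref{thm:degree} show that $f$ is quasi-open. If $x\notin B_f$, then Theorem \ref{thm:branch} shows that $\delta(x)\neq0$, that $\nu_i(s_i)\neq0$ for octonionic $i$, and that no pair is critical. So $\det(J_f(x))\neq0$ by Theorem \ref{thm:jac}. The inclusion $B_f\subset N_f$ is the inverse function theorem.

Now let $i$ be split with $\gamma_{ii}=1$, and let $m\in\{2,3\}$. In Example \ref{ex:test} take $j=i$, and give $G_i$ the $3$-jet at $\lambda$ of
\[
(z-x_i)^{-1}\big(\lambda-x_i+(z-\lambda)^me\big).
\]
This function is holomorphic at $\lambda$, with value $1-e$. So $\rho_{ii}=0$, while all other $\rho_{ll'}$ and all $s_l$ equal $1$. Since $\gamma_{ii}=1$, we get $\delta(x)=1$. Furthermore,
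\[
F_i=\lambda-x_i+(z-\lambda)^me+O\big((z-\lambda)^4\big),\qquad\nu_i(\lambda-x_i+te)=t\,\chi_{x_i}'(\lambda).
\]
Thus $(i,\lambda)$ is the only critical pair, $k_{i,\lambda}=1$, $m_{i,\lambda}=m$, and $d\nu_i\neq0$ at $F_i(\lambda)$. By Proposition \ref{prop:key} and Lemma \ref{lem:rad}, $x$ is isolated in its fiber. For $m=2$, Theorem \ref{thm:degree} shows that $f$ is not open along $\{x\}$. For $m=3$, Theorem \ref{thm:branch} shows that $x\in N_f\setminus B_f$.
\end{proof}

As in \cite{GP}, quasi-openness yields a maximum principle.

\begin{corollary}
Suppose that $\gamma_{ii}\geq2$ for all split $i$, or that $D\cap\R=\emptyset$. Let $f\in\sr(\Omega)$, and let $U$ be a non-empty relatively compact open subset of $\Omega$. Then $\max_{\overline U}\|f\|=\max_{\partial U}\|f\|$ for every norm on $A$.
\end{corollary}
\begin{proof}
If $c\in f(U)\setminus f(\partial U)$, then $f^{-1}(c)\cap U$ is compact and open in the fiber, so it contains a compact component. Thus $c$ is interior to $f(U)$ and does not maximize the norm.
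\end{proof}

\begin{examples}\leavevmode
\begin{enumerate}
\item If $A$ is semisimple, then $\gamma_{ii}=1$ for all $i$. So each of the three theorems holds if and only if $A$ has no split summand. Consider the Clifford algebra with $p$ generators of square $1$ and $q$ generators of square $-1$. By the classification of Clifford algebras, the condition becomes $q-p\equiv1,2,3,4,5\pmod8$. The algebra $\R_n$ is the case $p=0$, $q=n$.
\item The three theorems hold on every algebra without split quotients, whatever its radical. This includes the dual quaternions, the dual octonions, and the algebras of triangular quaternionic matrices.
\item For $A=M_n(\R)\otimes\R[\epsilon]/(\epsilon^l)$ we have $\gamma_{11}=l$. All slice regular functions preserve the orientation exactly when $l$ is even. They are all quasi-open, with $N_f=B_f$, exactly when $l\geq2$. Thus, as properties of the algebra, preservation of orientation implies the other two but does not follow from them.
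\end{enumerate}
\end{examples}

\end{document}
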